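\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SP}[1]{\mathcal{SP}_{#1}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof of the characterization of\\ homomorphism bounds for $K_4$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beaudou, Foucaud and Naserasr characterized the graphs $B$ of odd-girth $2k+1$ that receive a homomorphism from every $K_4$-minor-free graph of odd-girth at least $2k+1$. We give a short direct proof of their theorem. To show that their condition is necessary, we map one explicit graph to $B$ and apply the pigeonhole principle to the images of its successive stages. This graph depends only on $k$ and the order of $B$. As an application, we derive their three general families of bounds from a single intermediate value argument. The same argument proves their conjecture that a generalized Mycielski graph of order $2k^2+k+1$ is a bound.
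\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. A \emph{homomorphism} of $G$ to $B$ is a map from $V(G)$ to $V(B)$ that sends edges to edges, and we write $G\to B$ when there is one. The graph $B$ \emph{bounds} a class if $G\to B$ for all members $G$ of the class. The \emph{odd-girth} of a graph is the length of its shortest odd cycle, and is infinite for bipartite graphs. Throughout, $k$ is a positive integer, $g=2k+1$, and $\SP{g}$ is the class of $K_4$-minor-free graphs of odd-girth at least $g$.

\paragraph{Bounds of given odd-girth}
Naserasr~\cite{N07} conjectured that planar graphs of odd-girth at least $g$ map to the projective hypercube $PC(2k)$, a graph of odd-girth $g$. For $k=1$ this is the Four-Colour Theorem. Beaudou, Foucaud and Naserasr~\cite{BFN17} settled the $K_4$-minor-free case by characterizing all graphs of odd-girth $g$ that bound $\SP{g}$. Their main theorem is the following; its terms are defined in Section~\ref{sec:prelim}.

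\begin{theorem}[Beaudou, Foucaud and Naserasr {\cite[Section~3.2]{BFN17}}]\label{thm:BFN}
A graph $B$ of odd-girth $2k+1$ bounds $\SP{2k+1}$ if and only if some $k$-partial distance graph of $B$ has the all $k$-good triple property.
\end{theorem}

The theorem and its method of weighted $2$-trees were later carried over to signed bipartite graphs~\cite{BFN19} and to partial $t$-trees~\cite{CN}. Foucaud, Naserasr and Xu~\cite{FNX} gave a common presentation of the signed and unsigned cases.

\paragraph{The earlier proof}
In~\cite{BFN17}, sufficiency is proved by a greedy construction along a $2$-tree. Necessity is the more delicate half, and is proved by contradiction. One passes to a minimal bound inside $B$, introduces an auxiliary class of weighted graphs, and chooses a minimal weighted bound for that class. If an edge of this second bound violates the property, minimality gives a member of the class that cannot avoid the edge. Gadgets, completed to $2$-trees, are glued to this member, and the result must again belong to the class. Finally the property is transferred from the minimal bound back to $B$.

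\paragraph{Our results}
In Section~\ref{sec:main} we replace this argument by a direct one. We take an explicit increasing sequence of weighted $2$-trees and a homomorphism to $B$ associated with a late term. The images of the earlier terms increase inside a finite set, so two consecutive images coincide, and their common value is the required distance graph. There is no minimal bound, auxiliary class, critical graph or transfer step. The only structural input is Lemma~\ref{lem:star}, which takes the place of the gluing step asserted without proof in~\cite{BFN17}, and which follows by cutting a cycle along a chord. We also obtain slightly more: a single graph decides, for all $B$ of odd-girth $g$ and given order, whether $B$ is a bound.

For sufficiency we keep the greedy construction and the truncated distances of~\cite{BFN17}, but do without the arithmetic classification of good triples. The idea of fixing a distance by a $g$-cycle is also theirs. Adding all possible extensions round by round is the usual way to build universal graphs (see~\cite{HMSTW} for bounded treewidth), and the link between extension properties and treewidth is familiar from constraint satisfaction~\cite{FV98}.

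Section~\ref{sec:families} contains applications and is not needed for Theorem~\ref{thm:BFN}. There, one lemma gives the three general families of bounds of~\cite{BFN17}, together with a fourth that was conjectured in that paper. We close with some remarks in Section~\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Good triples and distance graphs}

We write $d_G$ for the distance in $G$, which is infinite between different components. Recall that an odd closed walk contains an odd cycle, so its length is at least the odd-girth. A \emph{weighted graph} is a graph $H$ with a map $\omega:E(H)\to\{1,\ldots,k\}$.

\begin{definition}\label{def:star}
For a weighted graph $H$, let $H^*$ be the graph obtained by replacing each edge $uv$ with two $u$--$v$ paths whose inner vertices are new: a \emph{short} one of length $\omega(uv)$ and a \emph{long} one of length $g-\omega(uv)$. When $H$ is a triangle with weights $p,q,r$, we denote $H^*$ by $T_g(p,q,r)$. The triple $\{p,q,r\}$, or the triangle itself, is \emph{$k$-good} if $T_g(p,q,r)$ has odd-girth at least $g$.
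\end{definition}

The two paths that replace an edge have opposite parities and form a $g$-cycle. Apart from three such cycles, every cycle of $T_g(p,q,r)$ takes one path from each pair, and so has length at least $p+q+r$. In particular, $\{p,k,k\}$ is $k$-good for all $p\in\{1,\ldots,k\}$.

\begin{definition}[\cite{BFN17}]\label{def:property}
A \emph{$k$-partial distance graph} of $B$ is a weighted graph $\widetilde B$ on $V(B)$ in which each edge $xy$ has weight $d_B(x,y)\leq k$. It has the \emph{all $k$-good triple property} if it has an edge and satisfies the following condition.
\begin{itemize}
\item[$(*)$] For every ordered pair $(x,y)$ of adjacent vertices of $\widetilde B$, and every ordered pair $(q,r)$ such that $\{d_B(x,y),q,r\}$ is $k$-good, there is a vertex $z$ such that $xz$ and $yz$ are edges of $\widetilde B$ of weights $q$ and $r$, respectively.
\end{itemize}
\end{definition}

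The requirement that $xz$ and $yz$ belong to $\widetilde B$ is implicit in the definition given in~\cite{BFN17}, and appears in the proofs there.

\subsection{$K_4$-minor-free graphs}

A \emph{$2$-tree} is a graph grown from a single edge by repeatedly choosing an edge and joining a new vertex to both of its ends. We use one textbook fact.

\begin{theorem}[see {\cite[Proposition~7.3.1]{D10}}]\label{thm:2trees}
The $K_4$-minor-free graphs are exactly the subgraphs of $2$-trees.
\end{theorem}

In a $2$-tree, every cycle of length at least $4$ has a chord. Indeed, the vertex of the cycle that was added last has adjacent neighbours on the cycle.

\section{Characterizing the bounds for $\SP{2k+1}$}\label{sec:main}

\subsection{Two lemmas}

The first lemma leads from good triangles to large odd-girth, and the second leads back.

\begin{lemma}\label{lem:star}
If $H$ is a weighted $2$-tree whose triangles are all $k$-good, then $H^*\in\SP{g}$.
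\end{lemma}

\begin{proof}
Given an edge $uv$ of a $2$-tree, we can create a new path $ux_1\cdots x_\ell v$ inside a larger $2$-tree by adding $x_1$ on $uv$, then $x_2$ on $x_1v$, and so on. Hence $H^*$ is a subgraph of a $2$-tree, and is $K_4$-minor-free.

Let $C$ be an odd cycle of $H^*$. We prove $|C|\geq g$ by induction on the number $m\geq 2$ of vertices of $H$ on $C$. If $m=2$, then $|C|=g$. If $m\geq 3$, these vertices, in their order on $C$, form a cycle of $H$. For $m=3$ it is a $k$-good triangle, and we are done. For $m\geq 4$ it has a chord $uv$. The vertices $u$ and $v$ cut $C$ into an even path and an odd path. Close the even one with the odd path replacing $uv$, and the odd one with the even path replacing $uv$. This gives two odd cycles, each with fewer than $m$ vertices of $H$, of total length $|C|+g$. By induction, $|C|+g\geq 2g$.
\end{proof}

\begin{lemma}\label{lem:trunc}
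Let $G$ have odd-girth at least $g$, and let $\delta=\min\{d_G,k\}$. Then the values $p,q,r$ of $\delta$ on the pairs of any three distinct vertices form a $k$-good triple.
\end{lemma}

\begin{proof}
Like $d_G$, the function $\delta$ satisfies the triangle inequality. Suppose that $T_g(p,q,r)$ has an odd cycle shorter than $g$. It cannot use two long paths, since each is longer than $k$. It cannot use exactly one, since $(g-p)+q+r\geq g$, and likewise for $q$ and $r$. So $p+q+r$ is odd and less than $2k$. Each of $p,q,r$ is at most half of this sum, so it is less than $k$ and is a true distance in $G$. Thus $G$ has an odd closed walk of length $p+q+r<g$, a contradiction.
\end{proof}

\subsection{Main theorem}

We define weighted $2$-trees $H_0\subset H_1\subset\cdots$. Let $H_0$ be an edge of weight $1$. To obtain $H_{i+1}$ from $H_i$, consider every ordered pair $(u,v)$ of adjacent vertices of $H_i$ and every ordered pair $(q,r)$ such that $\{\omega(uv),q,r\}$ is $k$-good. For each such choice, add a new vertex $w$ with edges $uw$ and $vw$ of weights $q$ and $r$. By construction, every triangle of $H_i$ is $k$-good.

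Theorem~\ref{thm:BFN} is the equivalence of (a) and (c) below.

\begin{theorem}\label{thm:main}
Let $B$ be a graph of odd-girth $g$, and let $N=\binom{|V(B)|}{2}$. The following are equivalent.
\begin{itemize}
\item[(a)] $B$ bounds $\SP{g}$.
\item[(b)] $H_N^*\to B$.
\item[(c)] Some $k$-partial distance graph $\widetilde B$ of $B$ has the all $k$-good triple property.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). By Lemma~\ref{lem:star}, $H_N^*\in\SP{g}$.

\medskip
\noindent (b)$\Rightarrow$(c). Let $f$ be any homomorphism of $H_N^*$ to $B$. If $uv$ is an edge of $H_N$ of weight $p$, then $f(u)$ and $f(v)$ are joined by walks of lengths $p$ and $g-p$. Their distance $d$ is therefore at most $p$. A shortest path between them forms an odd closed walk with one of these two walks, so $d+(g-p)\geq g$. Hence
\begin{equation}\label{eq:weights}
d_B(f(u),f(v))=\omega(uv)\qquad\text{for all } uv\in E(H_N).
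\end{equation}

Let $E_i=\{f(u)f(v): uv\in E(H_i)\}$. Then $E_0\subseteq E_1\subseteq\cdots\subseteq E_N$ are $N+1$ nonempty sets of pairs of distinct vertices of $B$. There are only $N$ such pairs, so $E_i=E_{i+1}$ for some $i<N$. Let $\widetilde B$ have edge set $E_i$. By~\eqref{eq:weights}, it is a $k$-partial distance graph of $B$.

Given $(x,y)$ and $(q,r)$ as in $(*)$, write $x=f(u)$ and $y=f(v)$ with $uv\in E(H_i)$. By~\eqref{eq:weights}, the triple $\{\omega(uv),q,r\}$ is $k$-good, so $H_{i+1}$ has a vertex $w$ with $\omega(uw)=q$ and $\omega(vw)=r$. Put $z=f(w)$. The pairs $xz$ and $yz$ lie in $E_{i+1}=E_i$, and have weights $q$ and $r$ by~\eqref{eq:weights}.

\medskip
\noindent (c)$\Rightarrow$(a). Every triple $\{p,k,k\}$ is $k$-good. So $(*)$, applied to any edge of $\widetilde B$, gives an edge of weight $k$, and applied to that edge it gives edges of all weights $1,\ldots,k$.

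Let $G\in\SP{g}$, and let $H$ be a $2$-tree containing $G$. After adding isolated vertices to $G$, we have $V(G)=V(H)$. Weight $H$ by $\min\{d_G,k\}$, so that its triangles are $k$-good by Lemma~\ref{lem:trunc}. Map the initial edge of $H$ to an edge of $\widetilde B$ of the same weight. Then use $(*)$ to map the other vertices in their order of creation, so that each edge of $H$ goes to an edge of $\widetilde B$ of the same weight. The edges of $G$ have weight $1$, so they go to edges of $B$.
\end{proof}

\section{Families of bounds}\label{sec:families}

We now apply Theorem~\ref{thm:main} to subgraphs of the projective hypercube.

\subsection{An intermediate value lemma}

Let $U$ be a set of size $g$. For $X,Y\subseteq U$, put $\overline X=U\setminus X$ and $h(X,Y)=|X\bigtriangleup Y|$. The vertices of $PC(2k)$ are the pairs $[X]=\{X,\overline X\}$, with $[X]$ adjacent to $[Y]$ when $h(X,Y)\in\{1,g-1\}$. A walk from $[X]$ to $[Y]$ amounts to changing $X$, one element at a time, into $Y$ or $\overline Y$. Its length is thus at least $\min\{h(X,Y),g-h(X,Y)\}$. An odd closed walk changes $X$ into $\overline X$, so its length is at least $g$.

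Let $\F$ be a nonempty family of subsets of $U$ that is closed under complementation, and let $B(\F)$ be the subgraph of $PC(2k)$ that it induces. A \emph{geodesic from $X$} is a sequence $X=X_0,X_1,\ldots,X_g=\overline X$ in $\F$ whose consecutive terms differ in one element. Each element changes exactly once, so $h(X_i,X_j)=|i-j|$. The \emph{level} $L_t(X)$ is the graph on $\{Z\in\F: h(X,Z)=t\}$ in which $Z$ and $Z'$ are adjacent when $h(Z,Z')=2$.

\begin{lemma}\label{lem:levels}
Suppose that, for every $X\in\F$,
\begin{itemize}
\item[(i)] each member of $\F$ lies on a geodesic from $X$, and
\item[(ii)] $L_t(X)$ is connected for $1\leq t\leq k$.
\end{itemize}
Then $B(\F)$ has odd-girth $g$ and bounds $\SP{g}$.
\end{lemma}

\begin{proof}
A geodesic gives a closed walk of length $g$ in $B(\F)$. So, by (i), the odd-girth is $g$, and the distance from $[X]$ to $[Y]$ is $\min\{h(X,Y),g-h(X,Y)\}\leq k$. By Theorem~\ref{thm:main}, it suffices to check $(*)$ with $\widetilde B$ complete.

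Take two vertices at distance $p$, represented by $X$ and $Y$ with $h(X,Y)=p$, and a $k$-good triple $\{p,q,r\}$. Choose $s\in\{r,g-r\}$ so that $p+q+s$ is even. Then $T_g(p,q,r)$ has odd cycles of lengths $(g-p)+q+s$, $p+(g-q)+s$ and $p+q+(g-s)$. All three are at least $g$, which means that
\[
|p-q|\leq s\leq p+q.
\]
Take a geodesic from $X$ with $X_p=Y$. Both $X_q$ and $\overline{X_{g-q}}$ lie in $L_q(X)$, and $h(Y,\cdot)$ takes the values $|p-q|$ and $p+q$ on them. Along a path between them in $L_q(X)$, this function changes by $0$ or $\pm2$ at each step. Hence $h(Y,Z)=s$ for some $Z\in L_q(X)$. The vertex $[Z]$ is at distance $q$ from $[X]$ and at distance $r$ from $[Y]$.
\end{proof}

By complementation, (i) and (ii) hold for $\overline X$ as soon as they hold for $X$.

\subsection{Projective hypercubes, Kneser graphs and toroidal grids}

The Kneser graph $K(2k+1,k)$ is the disjointness graph of the $k$-subsets of $U$. The augmented toroidal grid $AT(2k,2k)$ is the cartesian product $C_{2k}\Box C_{2k}$ with each vertex also joined to its antipode, where $C_2$ means $K_2$. As reported in~\cite{BFN17}, the Kneser case of the next theorem was found independently by Feder and Subi and by Goddard and Xu.

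\begin{theorem}[\cite{BFN17}]
Each of $PC(2k)$, $K(2k+1,k)$ and $AT(2k,2k)$ bounds $\SP{2k+1}$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:levels} to the last two graphs. The claim for $PC(2k)$ follows, since it contains every $B(\F)$.

Let $\F$ consist of the sets of size $k$ or $k+1$, so that $B(\F)=K(2k+1,k)$, and let $|X|=k$. A geodesic from $X$ alternately inserts an element of $\overline X$ and removes an element of $X$, and we may choose the order of the insertions and of the removals. It passes through a given $Y\in\F$ if the elements of $X\bigtriangleup Y$ come first. The sets in $L_t(X)$ arise from $\lceil t/2\rceil$ insertions and $\lfloor t/2\rfloor$ removals. These can be exchanged one at a time, so $L_t(X)$ is connected.

Next, split $U$ into one single element and two linearly ordered $k$-sets. Let $\F$ consist of the sets that meet each of the two $k$-sets in an initial or a final segment. The $2k$ such segments of a $k$-set form a cycle, on which $h$ is the distance and complements are antipodal. Thus $h$ is the distance of $C_{2k}\Box C_{2k}\Box K_2$ on $\F$, and $B(\F)=AT(2k,2k)$. In each factor, every vertex lies on a shortest path between any given antipodal pair, and this gives (i). With $X$ as origin, $L_t(X)$ consists of the points $(i,j,\varepsilon)$ with $\varepsilon\in\{0,1\}$ and $|i|+|j|+\varepsilon=t$, the first two coordinates being read modulo $2k$. Those with $\varepsilon=0$ form a diamond connected by diagonal steps, and each point with $\varepsilon=1$ is at distance $2$ from a point of the diamond. This gives (ii).
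\end{proof}

\subsection{Generalized Mycielski graphs}

The graph $M_k(C_{2k+1})$ has a vertex $v$ and vertices $u^i_j$ for $1\leq i\leq k$ and $j\in\mathbb Z_g$. Its edges are $u^1_ju^1_{j+1}$, $u^i_ju^{i-1}_{j\pm1}$ for $i\geq2$, and $vu^k_j$. The following statement was conjectured in the concluding section of~\cite{BFN17}, where it was checked by computer for $k\leq10$. We know of no earlier proof. The rotation used below is the classical one behind circular sequences~\cite{GP80}.

\begin{theorem}\label{thm:myc}
The graph $M_k(C_{2k+1})$, of order $2k^2+k+1$, bounds $\SP{2k+1}$.
\end{theorem}

\begin{proof}
Let $U$ be a set of $g$ great circles on a sphere, no three through one point, and choose a positive side of each. Label each region by the set of circles that have it on their positive side, and let $\F$ be the family of labels. Antipodal regions have complementary labels.

Fix a point inside the region labelled $X$. Take a half great circle from this point to its antipode, and rotate it through a full turn with its ends fixed. It always crosses each circle of $U$ exactly once. Outside finitely many exceptional positions it avoids the intersection points of the circles, and the labels along it form a geodesic from $X$. Each region is open, so it is met in some non-exceptional position. This proves (i). When we pass an exceptional position, the order of the crossings changes only by swaps of disjoint consecutive pairs. So the term $X_t$ of the geodesic stays fixed or moves to a neighbour in $L_t(X)$. During the turn it visits all of $L_t(X)$, which proves (ii). By Lemma~\ref{lem:levels}, $B(\F)$ bounds $\SP{g}$.

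Now choose the circles with normal vectors $(\cos\frac{2\pi j}{g},\sin\frac{2\pi j}{g},1)$ for $j\in\mathbb Z_g$. Any three of these vectors are linearly independent. The labels are the sets of vertices of a regular $g$-gon that can be cut off by a half-plane. These are the cyclic intervals of $\mathbb Z_g$, including $\emptyset$ and $\mathbb Z_g$.

Represent each vertex of $B(\F)$ by an interval of size at most $k$. Send $\emptyset$ to $v$, and send an interval $\{a,\ldots,b\}$ of size $k+1-i$ to $u^i_{a+b}$. This is a bijection because $g$ is odd. Two representatives are adjacent in exactly two cases. Either one arises from the other by deleting an end, which gives $\emptyset$ or changes $a+b$ by $\pm1$. Or they are disjoint and of size $k$, so that they differ by a shift of $\pm k$, which changes $a+b$ by $\pm2k\equiv\mp1\pmod g$. These are the adjacencies of $M_k(C_{2k+1})$.
\end{proof}

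\section{Concluding remarks}\label{sec:remarks}

\begin{itemize}
\item[1.] The homomorphisms built in the proof of (c)$\Rightarrow$(a) use only those edges of $B$ that lie in $\widetilde B$. So if $B$ is a minimal bound, then $\widetilde B$ contains all edges of $B$. This is the form in which the theorem is applied to minimal bounds in~\cite{BFN17}.

\item[2.] The graph $H_N^*$ is a common obstruction for all graphs of odd-girth $g$ and a given order that fail to bound $\SP{g}$. Its order is exponential in $N$, so it does not answer the question from~\cite{BFN17} on obstructions of polynomial order.

\item[3.] The proof of Theorem~\ref{thm:myc} gives a bound for every arrangement of $g$ great circles in general position. Other bounds of quadratic order that improve on the toroidal grids were constructed in~\cite{FNX}. We do not know the smallest order of a bound of odd-girth $g$ for general $k$.
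\end{itemize}

\begin{thebibliography}{9}

\bibitem{BFN17} L. Beaudou, F. Foucaud and R. Naserasr. Homomorphism bounds and edge-colourings of $K_4$-minor-free graphs. \emph{J. Combin. Theory Ser. B} 124 (2017), 128--164. arXiv:1610.03999.

\bibitem{BFN19} L. Beaudou, F. Foucaud and R. Naserasr. Homomorphism bounds of signed bipartite $K_4$-minor-free graphs and edge-colorings of $2k$-regular $K_4$-minor-free multigraphs. \emph{Discrete Appl. Math.} 261 (2019), 40--51. arXiv:1811.03807.

\bibitem{CN} M. Chen and R. Naserasr. Homomorphisms of partial $t$-trees and edge-colorings of partial $3$-trees.

\bibitem{D10} R. Diestel. \emph{Graph Theory}, 4th edition. Springer, 2010.

\bibitem{FV98} T. Feder and M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.} 28 (1998), 57--104.

\bibitem{FNX} F. Foucaud, R. Naserasr and R. Xu. Extended double covers and homomorphism bounds of signed graphs. arXiv:2110.14176.

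\bibitem{GP80} J. E. Goodman and R. Pollack. On the combinatorial classification of nondegenerate configurations in the plane. \emph{J. Combin. Theory Ser. A} 29 (1980), 220--235.

\bibitem{HMSTW} T. Huynh, B. Mohar, R. \v{S}\'amal, C. Thomassen and D. R. Wood. Universality in minor-closed graph classes. arXiv:2109.00327.

\bibitem{N07} R. Naserasr. Homomorphisms and edge-colourings of planar graphs. \emph{J. Combin. Theory Ser. B} 97 (2007), 394--400.

\end{thebibliography}

\end{document}
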